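\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}

\title{\bf\Large Duality in information acquisition:\\ the exact scope of the $f$-information theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
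Bloedel, Denti, and Pomatto (2025) show that, under an $f$-information cost satisfying three regularity conditions, optimal stochastic choice is determined by a low-dimensional dual problem. We remove all three conditions and extend the result to a strictly larger class of costs, \emph{signed $f$-information}. We then prove that it extends no further: a cost has a dual problem of this form if and only if it belongs to this class. The class is characterized by a single condition on the values of any three decision problems. A cost that satisfies the condition cannot be told apart from $f$-information in finitely many problems. With two or more reference measures the optimality conditions continue to hold, but the analogous behavioral characterization is false.
\end{abstract}

\section{Introduction}

An agent who can design any experiment before acting solves an optimization problem whose size is the number of states times the number of actions. For mutual information, the cost proposed by Sims (2003), this problem reduces to a much smaller one (Mat\v{e}jka and McKay, 2015; Caplin, Dean, and Leahy, 2019). Bloedel, Denti, and Pomatto (2025), henceforth BDP, obtain such a reduction for the much larger class of $f$-information costs. In their main theorem, the value of a menu $A$ of prior-weighted payoff vectors is
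\begin{equation}\label{eq:intro}
V(A)=\min_{\lambda,\,t}\Big\{\sum_{\theta}\lambda(\theta)+t \;:\; f^\star(a-\lambda)\le t\ \text{ for all }a\in A\Big\},
\end{equation}
and optimal choice probabilities are read off the gradient of the conjugate $f^\star$. However large the menu, it is summarized by one multiplier for each state and one further number $t$.

Their theorem gives a sufficient condition for this reduction: the cost is $f$-information, the function $f$ is superlinear and essentially strictly convex, and a constraint qualification holds. In this paper we give a necessary and sufficient condition.

\bigskip

In the first part, we extend the theorem. $f$-information is the least divergence between an experiment and a reference probability measure over signals. We allow the reference measure to be signed, and we allow any finite number $k$ of reference measures. Theorem \ref{thm:main} characterizes optimal behavior for every cost obtained in this way, with no regularity assumption. It covers every $f$-information cost. It also covers costs that are not $f$-information, such as the larger of the two Kullback--Leibler divergences between the signal distributions in two states.

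In the second part, we prove the converse. Consider any cost that is convex, lower semicontinuous, and Blackwell monotone. Theorem \ref{thm:scope} shows that the following are equivalent: the cost is signed $f$-information; its value function has the form \eqref{eq:intro}, with an arbitrary convex set in place of the epigraph of $f^\star$; and its value function satisfies the following condition.
\begin{quote}
Among any three equally valuable menus, there is one whose value does not rise when it is merged with some mixture of the other two, shifted by a suitable fair bet.
\end{quote}
The condition refers to no functional form, and it can be stated in terms of indifference between menus. It is also equivalent to the cost being matched, on every finite collection of menus, by an ordinary $f$-information cost that lies below it. BDP leave open a revealed-preference characterization of $f$-information. Theorem \ref{thm:scope} provides one for data on the values of menus.

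The converse is the harder part. The condition only compares three menus at a time. From it we have to construct a linear order, then a cardinal scale $t$, and then a convex set, without derivatives and for costs that may be infinite.

Finally, we ask whether these results hold for all costs, or for all $k$. They do not. No fixed number of reference measures suffices for all costs. Moreover, the natural condition on $k+2$ menus is necessary for $k$ reference measures but is not sufficient when $k=2$ (Proposition \ref{prop:higher}). We have no behavioral characterization for $k\ge2$.

\subsection{Related literature}

\paragraph{Optimality conditions.} Theorem \ref{thm:main} builds directly on BDP. Ui (2026) treats the $\alpha$-divergence costs, a one-parameter subfamily of $f$-information in which superlinearity can fail, and shows that actions with zero reference weight may then be chosen. Corollary \ref{cor:f} describes this possibility for every $f$. Engh (2026) studies mutual information with arbitrary choice sets. Lipnowski and Ravid (2022) derive first-order conditions for iteratively differentiable costs. Their conditions involve the derivative of the cost at the optimum, which in general is not described by finitely many numbers.

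The tools behind Theorem \ref{thm:main} are standard. The multiplier is a supergradient of a value function, as in BDP and in Dworczak and Kolotilin (2024). We dispense with the constraint qualification by facial reduction (Borwein and Wolkowicz, 1981), a step that de Oliveira and Mensch (2025) take for posterior-separable costs.

\paragraph{Preferences over menus.} De Oliveira, Denti, Mihm, and Ozbek (2017) characterize the menu preferences generated by general information costs. De Oliveira and Mensch (2025) add two axioms, both about unions of menus, and obtain the posterior-separable costs that satisfy a mild smoothness condition. This is the closest precedent for Theorem \ref{thm:scope}, and it concerns the case $k=0$. Our construction starts from the representation of a cost as a supremum of posterior-separable ones (see Denti, Marinacci, and Rustichini, 2022).

\paragraph{Convex surrogate losses.} A parallel question in statistical learning asks which statistics minimize a convex loss with a $k$-dimensional argument. Finocchiaro and Frongillo (2018) and Finocchiaro, Frongillo, and Waggoner (2020) answer it in dimension one, for regular continuous statistics and for discrete ones, respectively. The idea of making an ordered family concave by rescaling its successive increments appears there. In our problem neither the statistic nor its order is given, and the space of experiments is infinite-dimensional. Our use of connectedness to obtain the order is in the spirit of Eilenberg (1941).

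\section{Setup}

Let $\Theta$ be a set of $n$ states, with a full-support prior $\pi$ that is fixed throughout. We identify an action with its vector $a\in\RR^\Theta$ of \emph{prior-weighted} payoffs, so our $a$ is the vector that BDP write as $a\pi$. A \emph{menu} is a nonempty finite set of actions. Menus are translated and mixed in the usual way: $wA+(1-w)B=\{wa+(1-w)b:a\in A,\,b\in B\}$. Let $\one$ be the vector of ones and $\bar x=x\cdot\one/n$. A \emph{fair bet} is a vector $b$ with $b\cdot\one=0$.

An \emph{experiment} $P$ with finite signal space $S$ is a family of vectors $P(s)=(P_\theta(s))_{\theta\in\Theta}\in\RR^\Theta_+$ that sum to $\one$. A \emph{stochastic choice rule} is an experiment whose signals are actions. A cost $C$, with values in $[0,+\infty]$, is \emph{canonical} if it is Blackwell monotone, vanishes on uninformative experiments, and is convex and lower semicontinuous on each signal space. These properties are without loss for behavior (Caplin and Dean, 2015; de Oliveira et al., 2017).

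For a nonempty set $X\subseteq\RR^\Theta$, let
\[
h_X(x)=\sup_{a\in X}a\cdot x\qquad\text{and}\qquad\langle X,P\rangle=\sum_{s}h_X(P(s)).
\]
The value of a menu $A$ under a canonical cost is
\begin{equation}\label{eq:primal}
V(A)=\max_{P\in\Delta(A)^\Theta}\ \sum_{a\in A}a\cdot P(a)-C(P).
\end{equation}
Equivalently, $V(A)$ is the supremum of $\langle A,P\rangle-C(P)$ over all experiments. The function $V$ is convex in mixtures, increases with payoffs and with set inclusion, and satisfies $V(A+b)=V(A)+b\cdot\one$. It determines the cost:\footnote{See de Oliveira et al.\ (2017). For a direct argument, apply the Fenchel--Moreau theorem to $C$ on the signal space $S$ of $P$. The conjugate at $(a_s)_{s\in S}$ is at least $V(A)$ for $A=\{a_s:s\in S\}$, and $\sum_s a_s\cdot P(s)\le\langle A,P\rangle$. Hence $C(P)\le\sup_A\{\langle A,P\rangle-V(A)\}$. The reverse inequality is immediate, and a translation normalizes $V(A)$ to zero.}
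\begin{equation}\label{eq:recover}
C(P)=\sup\{\langle A,P\rangle:V(A)=0\}.
\end{equation}
For an infinite set $A$, we let $V(A)$ be the supremum of the values of its finite subsets, and choice rules use finitely many actions.

\section{Signed $f$-information cost functions}

\subsection{Generators}

A function is \emph{sublinear} if it is convex and positively homogeneous. Let $e=(\one,\one)\in\RR^\Theta\times\RR^k$.

\begin{definition}
A \emph{generator of order $k$} is a lower semicontinuous sublinear function $F\colon\RR^\Theta\times\RR^k\to[0,+\infty]$ such that $F(0)=F(e)=0$, and $F(x,z)=+\infty$ unless $x\ge0$. It defines the cost
\begin{equation}\label{eq:IF}
I_F(P)=\min\Big\{\sum_{s}F(P(s),\alpha(s)):\ \alpha(s)\in\RR^k,\ \sum_s\alpha(s)=\one\Big\}.
\end{equation}
A cost \emph{has order $k$} if it equals $I_F$ for such an $F$. A cost of order one is called \emph{signed $f$-information}.
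\end{definition}

Each coordinate of $\alpha$ is a signed measure over signals with total mass one. Lemma \ref{lem:cost} below shows that the minimum is attained and that $I_F$ is canonical.

\subsection{Special cases}

\begin{example}[Posterior separable]
The costs of order zero have the form $\sum_sH(P(s))$. They are the posterior-separable costs of Caplin, Dean, and Leahy (2022), with $H$ the homogeneous extension of the entropy function.
\end{example}

\begin{example}[$f$-information]
Let $f\colon\RR^\Theta_+\to[0,+\infty]$ be convex and lower semicontinuous, with $f(\one)=0$. Define its closed perspective by
\[
F(x,z)=zf(x/z)\ \text{ if }z>0,\qquad F(x,0)=\lim_{\mu\to\infty}f(\one+\mu x)/\mu,
\]
and $F(x,z)=+\infty$ if $z<0$. Then $I_F$ is the $f$-information $I_f$ of BDP. Conversely, a generator of order one that is infinite for $z<0$ is the closed perspective of $F(\cdot,1)$.
\end{example}

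\begin{example}[Maxima]\label{ex:max}
Let $C_0,\ldots,C_k$ be posterior separable, with generators $H_0,\ldots,H_k$. Then $\max_iC_i$ has order $k$. Indeed, take
\[
F(x,z)=\max_{0\le i\le k}\{H_i(x)+\zeta_i\},\qquad \zeta_i=z_i-\bar x\ \text{ for }i\ge1,\qquad \zeta_0=-\sum_{i\ge1}\zeta_i .
\]
Each $\zeta_i$ sums to zero over signals, so $I_F\ge\max_i C_i$. Suppose that $c=\max_iC_i(P)$ is finite. Let $G_i(s)=H_i(P(s))+\overline{P(s)}\,(c-C_i(P))$, and let $G(s)$ be the average of $G_i(s)$ over $i$. The choice $\zeta_i(s)=G(s)-G_i(s)$ is feasible and gives $I_F(P)\le\sum_sG(s)=c$.
\end{example}

Maxima of Kullback--Leibler costs are studied by Bordoli and Iijima (2025). The simplest of them shows that allowing a signed reference measure enlarges the class.

\begin{proposition}\label{prop:kl}
With two states, the cost $\max\{D_{\mathrm{KL}}(P_1\Vert P_2),D_{\mathrm{KL}}(P_2\Vert P_1)\}$ is signed $f$-information, but it is not $f$-information for any $f$.
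\end{proposition}

\section{Optimality conditions}

\subsection{Review: the case of regular $f$-information}

Let $f^\star(y)=\sup_{x\ge0}\{y\cdot x-f(x)\}$. We take the following result as our starting point.

\begin{theorem}[BDP, Theorem 2]\label{thm:bdp}
Suppose that $f$ is superlinear at infinity and essentially strictly convex, and that $\one\in\ri(\dom f)$. Under the cost $I_f$, the value of a menu $A$ is
\[
\max_{\alpha\in\Delta(A)}\ \min_{\lambda\in\RR^\Theta}\ \sum_{a\in A}\alpha(a)f^\star(a-\lambda)+\lambda\cdot\one .
\]
A rule $P$ is optimal if and only if $P(a)=\alpha(a)\nabla f^\star(a-\lambda)$ for all $a\in A$ and some saddle point $(\alpha,\lambda)$. In that case $\alpha$ attains the minimum that defines $I_f(P)$.
\end{theorem}

The first two assumptions make $f^\star$ finite and differentiable. The third provides a multiplier, and without it there may be no saddle point. For instance, take two states, and let $f$ be zero on the unit disc centered at $(2,1)$ and infinite elsewhere. Since $\one$ is an extreme point of the disc, only uninformative experiments have finite cost. The menu $\{(1,-1),(-1,1)\}$ therefore has value zero. For both actions,
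\[
\lambda\cdot\one+f^\star(a-\lambda)=(a_1-\lambda_1)+\|a-\lambda\|,
\]
which is positive unless $\lambda_2=a_2$. No $\lambda$ satisfies this equality for both actions.

\subsection{Duality}

The \emph{dual set} of a generator $F$ is the closed convex set
\[
K=\{(y,t)\in\RR^\Theta\times\RR^k:\ y\cdot x-t\cdot z\le F(x,z)\ \text{ for all }(x,z)\}.
\]
For $f$-information, it is the epigraph of $f^\star$. The generator is recovered as
\begin{equation}\label{eq:support}
F(x,z)=\sup_{(y,t)\in K}\ y\cdot x-t\cdot z .
\end{equation}
We write $K_t=\{y:(y,t)\in K\}$ for the sections of $K$.

\begin{lemma}\label{lem:cost}
Let $F$ be a generator, and let $K$ be any convex set that satisfies \eqref{eq:support}. The minimum in \eqref{eq:IF} is attained, the cost $I_F$ is canonical, and
\[
I_F(P)=\sup_{t:\,K_t\ne\varnothing}C^t(P),\qquad\text{where}\quad C^t(P)=\langle K_t,P\rangle-t\cdot\one .
\]
\end{lemma}

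The missing multiplier in the example above is a defect of the generator, not of the cost. Call $F$ \emph{reduced} if $e\in\ri(\dom F)$. For any $F$, define the linear subspace
\[
E=\{w:\ e+\varepsilon w\text{ and }e-\varepsilon w\text{ belong to }\dom F\text{ for some }\varepsilon>0\},
\]
and let the \emph{reduction} $F^\circ$ be equal to $F$ on $E$ and to $+\infty$ elsewhere.

\begin{lemma}\label{lem:reduce}
The function $F^\circ$ is a reduced generator. It defines the same cost as $F$, with the same minimizers $\alpha$ whenever the cost is finite. If $F$ is reduced, then $F^\circ=F$.
\end{lemma}

The reduction of a closed perspective is again a closed perspective, and the closed perspective of $f$ is already reduced when $\one\in\ri(\dom f)$.

\subsection{Characterization theorem}

Given a convex set $K$, the \emph{dual problem} for $A$ is
\begin{equation}\label{eq:dual}
\min_{\lambda\in\RR^\Theta,\ t\in\RR^k}\ \lambda\cdot\one+t\cdot\one\qquad\text{subject to}\quad(a-\lambda,t)\in K\ \text{ for all }a\in A .
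\end{equation}

\begin{theorem}\label{thm:main}
Let $F$ be any generator of order $k$, and let $K$ be the dual set of $F^\circ$. Under the cost $I_F$, the following statements hold for every menu $A$, and also for every infinite set $A$ with $V(A)<+\infty$.
\begin{enumerate}
\item The dual problem \eqref{eq:dual} has a solution, and its value is $V(A)$.
\item Fix any solution $(\lambda,t)$. A rule $P$ is optimal if and only if there is a finitely supported $\alpha\colon A\to\RR^k$ with $\sum_a\alpha(a)=\one$ such that
\begin{equation}\label{eq:foc}
(P(a),-\alpha(a))\ \text{ is normal to }K\text{ at }(a-\lambda,t)\qquad\text{for all }a\in A .
\end{equation}
Any such $\alpha$ attains the minimum in \eqref{eq:IF}.
\end{enumerate}
\end{theorem}

For $f$-information the conditions take a familiar form. By Lemma \ref{lem:reduce}, we can replace $f$ by $F^\circ(\cdot,1)$ without changing the cost.

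\begin{corollary}\label{cor:f}
Take any $f$-information cost, with $f$ so replaced. The value of a menu $A$ is
\[
V(A)=\min_\lambda\big\{\lambda\cdot\one+\max_{a\in A}f^\star(a-\lambda)\big\}.
\]
Fix any minimizer $\lambda$. A rule $P$ is optimal if and only if there is $\alpha\in\Delta(A)$ such that, for every $a\in A$:
\begin{enumerate}
\item if $\alpha(a)>0$, then $a$ maximizes $f^\star(\cdot-\lambda)$ over $A$, and $P(a)\in\alpha(a)\,\partial f^\star(a-\lambda)$;
\item if $\alpha(a)=0$, then $P(a)$ is normal to $\dom f^\star$ at $a-\lambda$.
\end{enumerate}
\end{corollary}

Condition (ii) says that an action with no reference weight can be chosen only if its net payoff $a-\lambda$ lies on the boundary of $\dom f^\star$. Under the assumptions of Theorem \ref{thm:bdp}, there is no such boundary and the subdifferential is a gradient. Then $P(a)=\alpha(a)\nabla f^\star(a-\lambda)$, while (i) and the constraint $\sum_aP(a)=\one$ say that $(\alpha,\lambda)$ is a saddle point. Theorem \ref{thm:bdp} follows.

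\begin{remark}[Infinitely many states]
The proof of Theorem \ref{thm:main} does not need $\Theta$ to be finite. Let $(\Theta,\pi)$ be any probability space. Take payoffs in $L^1$, vectors $P(s)$ in $L^\infty_+$, the pairing $\int ax\,d\pi$, and a generator that is lower semicontinuous on $L^\infty\times\RR^k$. The minimum in \eqref{eq:IF} is attained, by the proof of Lemma \ref{lem:cost} applied on the span of the vectors $P(s)$. The theorem then holds with $\lambda$ a linear functional on $L^\infty$, and with \eqref{eq:foc} written as $(a-\lambda)\cdot P(a)-t\cdot\alpha(a)=F^\circ(P(a),\alpha(a))$. We do not claim that this functional is given by a function of the state. In the rest of the paper, $\Theta$ is finite.
\end{remark}

\section{The scope of the dual problem}

\subsection{A condition on three menus}

Suppose that the value function is given by \eqref{eq:dual} with $k=1$. Among any three menus, one has a number $t$ that lies between those of the other two. Since $K$ is convex, some mixture of the other two is feasible at that same number. The mixture and the middle menu then fit in a single section of $K$, up to a translation. This suggests the following definition.

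\begin{definition}
A cost satisfies the \emph{three-menu condition} if any three menus of equal value can be labeled $A_1,A_2,A_3$ so that, for some $w\in[0,1]$ and some fair bet $b$,
\[
V\Big(A_2\cup\big(wA_1+(1-w)A_3+b\big)\Big)=V(A_2).
\]
\end{definition}

In general, merging two menus raises their value for two reasons. They may pay well in different states, and they may call for different ways of learning. The fair bet neutralizes the first reason. The condition says that the second can be neutralized by mixing in a single dimension.

\subsection{The converse theorem}

\begin{theorem}\label{thm:scope}
For every canonical cost $C$, the following statements are equivalent.
\begin{enumerate}
\item $C$ is signed $f$-information.
\item There is a convex set $K\subseteq\RR^\Theta\times\RR$ such that, for every menu $A$, the dual problem \eqref{eq:dual} has a solution and its value is $V(A)$.
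\item $C$ satisfies the three-menu condition.
\item For every finite collection of menus, there is an $f$-information cost $I_f\le C$ under which each of these menus has the same value as under $C$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) shows that the case $k=1$ of Theorem \ref{thm:main} is the widest possible extension of Theorem \ref{thm:bdp}. In (iv), every rule that is optimal under $C$ in one of the given menus is also optimal under $I_f$, because its payoff does not fall and the value does not rise. Hence the three-menu condition is necessary for $f$-information, and it guarantees that values and choices in finitely many menus can be rationalized by $f$-information. In particular, no test based on such data can separate $f$-information from its signed extension, although Proposition \ref{prop:kl} shows that the two classes differ.

The main step is that (iii) implies (i). We consider the posterior-separable functionals that lie below $C$ and are maximal with this property. The three-menu condition implies that, among any three of them, one dominates a mixture of the other two. This relation on triples need not by itself come from a linear order. We show that it does, because the set of maximal functionals is connected. The mixing weights then determine a scale $t$ along which the family is concave, and the convex set $K$ is built from this family.

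\begin{remark}
The convexity of $K$ in (ii) can be replaced by continuity. Let $K\subseteq\RR^\Theta\times\RR$ be any set for which \eqref{eq:dual} gives $V$, and suppose that solutions $(\lambda(A),t(A))$ can be selected so that $t$ is continuous along mixtures. Take three menus of equal value with $t(A_1)\le t(A_2)\le t(A_3)$. Some mixture $B$ of $A_1$ and $A_3$ has $t(B)=t(A_2)$. Since $V(B)\le V(A_2)$, the vector $b=\lambda(A_2)-\lambda(B)$ has $b\cdot\one\ge0$. Adding $B+b$ to $A_2$ does not raise its value, and this remains true when $b$ is lowered to a fair bet. So (iii) holds, and the cost is again signed $f$-information.
\end{remark}

\subsection{More than one reference measure}

The three-menu condition is the case $k=1$ of the following \emph{$(k+2)$-menu condition}: for any $k+2$ menus with a common value $v$, there are mixtures $B$ and $B'$ of two disjoint subfamilies, and a fair bet $b$, such that $V(B\cup(B'+b))\le v$.

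\begin{proposition}\label{prop:higher}
Suppose that $n\ge2$.
\begin{enumerate}
\item Every cost of order $k$ satisfies the $(k+2)$-menu condition.
\item For every $k$, some cost has order $k+1$ but not order $k$.
\item Some finite-valued canonical cost satisfies the four-menu condition but does not have order two.
\end{enumerate}
\end{proposition}

The example behind (iii) consists of five triangles arranged around a point. Each pair of neighboring triangles can be laid out in the plane in only one way, up to an affine map, and the five layouts are mutually inconsistent. A chain of intervals has no cycles, which is why this obstruction does not arise for $f$-information.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bajm\'oczy, E. G. and I. B\'ar\'any (1979). On a common generalization of Borsuk's and Radon's theorem. \emph{Acta Mathematica Academiae Scientiarum Hungaricae} 34.

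Bloedel, A. W., T. Denti, and L. Pomatto (2025). Modeling information acquisition: divergences, duality, and discrete choice. arXiv:2510.03482.

Bordoli, D. and R. Iijima (2025). Convex cost of information via statistical divergence. Working paper.

Borwein, J. and H. Wolkowicz (1981). Regularizing the abstract convex program. \emph{Journal of Mathematical Analysis and Applications} 83.

Caplin, A. and M. Dean (2015). Revealed preference, rational inattention, and costly information acquisition. \emph{American Economic Review} 105.

Caplin, A., M. Dean, and J. Leahy (2019). Rational inattention, optimal consideration sets, and stochastic choice. \emph{Review of Economic Studies} 86.

Caplin, A., M. Dean, and J. Leahy (2022). Rationally inattentive behavior: characterizing and generalizing Shannon entropy. \emph{Journal of Political Economy} 130.

de Oliveira, H., T. Denti, M. Mihm, and K. Ozbek (2017). Rationally inattentive preferences and hidden information costs. \emph{Theoretical Economics} 12.

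de Oliveira, H. and J. Mensch (2025). Posterior-separable costs and menu preferences. arXiv:2511.09424.

Denti, T., M. Marinacci, and A. Rustichini (2022). Experimental cost of information. \emph{American Economic Review} 112.

Dworczak, P. and A. Kolotilin (2024). The persuasion duality. \emph{Theoretical Economics} 19.

Eilenberg, S. (1941). Ordered topological spaces. \emph{American Journal of Mathematics} 63.

Engh, C. (2026). On rational inattention with arbitrary choice sets. arXiv:2603.15548.

Finocchiaro, J. and R. Frongillo (2018). Convex elicitation of continuous properties. \emph{Advances in Neural Information Processing Systems} 31.

Finocchiaro, J., R. Frongillo, and B. Waggoner (2020). Embedding dimension of polyhedral losses. \emph{Conference on Learning Theory}.

Lipnowski, E. and D. Ravid (2022). Predicting choice from information costs. arXiv:2205.10434.

Mat\v{e}jka, F. and A. McKay (2015). Rational inattention to discrete choices: a new foundation for the multinomial logit model. \emph{American Economic Review} 105.

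Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

Sims, C. A. (2003). Implications of rational inattention. \emph{Journal of Monetary Economics} 50.

Ui, T. (2026). Information acquisition with $\alpha$-divergence costs. arXiv:2605.28026.

Walkup, D. W. and R. J.-B. Wets (1969). A Lipschitzian characterization of convex polyhedra. \emph{Proceedings of the American Mathematical Society} 23.

\endgroup

\appendix
\begin{center}{\bf\Large Appendix}\end{center}

\section{Proofs of Lemmas \ref{lem:cost} and \ref{lem:reduce}}

\begin{proof}[Proof of Lemma \ref{lem:cost}]
If the relative interiors of two convex sets meet, the support function of their intersection is the infimal convolution of their support functions, and the infimum is attained (Rockafellar, 1970, Corollary 16.4.1). Apply this to the product $K^S$ and to the subspace of families $(y_s,t_s)_{s\in S}$ in which all the $t_s$ coincide. The subspace meets $(\ri K)^S$, and its orthogonal complement consists of the families $(0,\zeta_s)_{s\in S}$ with $\sum_s\zeta_s=0$.

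Evaluate at $(P(s),-\alpha^0(s))_{s\in S}$, where $\sum_s\alpha^0(s)=\one$. The support function of the intersection is $\sup_tC^t(P)$, and the infimal convolution is \eqref{eq:IF}. This proves the formula and attainment.

Each $C^t$ is convex and lower semicontinuous, and it is Blackwell monotone because $h_{K_t}$ is sublinear. The supremum inherits these properties. Finally, $I_F\ge0$, and for an uninformative experiment we can make each pair $(P(s),\alpha(s))$ a multiple of $e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
The set $E$ is a subspace because $\dom F$ is convex. It contains $e$, which is an interior point of $E\cap\dom F$ relative to $E$. So $F^\circ$ is a reduced generator. If $F$ is reduced, then $E$ is the span of $\dom F$, and $F^\circ=F$.

Suppose that $e=\sum_sw_s$ with every $w_s\in\dom F$. Since $\dom F$ is a convex cone containing zero, it contains both $e+w_s$ and $e-w_s=\sum_{s'\ne s}w_{s'}$. Hence $w_s\in E$. Every finite sum in \eqref{eq:IF} is therefore the same under $F$ and $F^\circ$.
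\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:f}}

By Lemma \ref{lem:reduce}, we can assume that $F=F^\circ$. Let $(\lambda,t)$ be feasible in \eqref{eq:dual}. For every rule $P$ and every $\alpha$ that sums to $\one$,
\begin{multline}\label{eq:gap}
\lambda\cdot\one+t\cdot\one-\sum_a\big[a\cdot P(a)-F(P(a),\alpha(a))\big]\\
=\sum_a\big[F(P(a),\alpha(a))-(a-\lambda)\cdot P(a)+t\cdot\alpha(a)\big].
\end{multline}
Each term on the right is nonnegative. By \eqref{eq:support}, the term for $a$ vanishes if and only if \eqref{eq:foc} holds at $a$. In particular, $\lambda\cdot\one+t\cdot\one\ge V(A)$.

\medskip\noindent(i). For $w\in\dom F$, define
\[
W(w)=\sup\Big\{\sum_j\big[a_j\cdot x_j-F(x_j,z_j)\big]:\ a_j\in A,\ \sum_j(x_j,z_j)=w\Big\},
\]
where the sums are finite. Merging two terms with the same action does not lower the objective, so $W(e)=V(A)$. The function $W$ is positively homogeneous, superadditive, and never $-\infty$. For $w\in\dom F$ and small $\varepsilon>0$, we have $e-\varepsilon w\in\dom F$, and hence
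\[
\varepsilon W(w)\le W(e)-W(e-\varepsilon w)<+\infty .
\]
Thus $W$ is finite and concave on $\dom F$, and $e$ is an algebraic interior point of this set in $E$. By the Hahn--Banach theorem, $W$ has a supergradient at $e$, which we extend to a linear functional $\Lambda(x,z)=\lambda\cdot x+t\cdot z$. Homogeneity gives $\Lambda(e)=W(e)$ and $\Lambda\ge W$ on $\dom F$. Sums with a single term show that
\[
a\cdot x-F(x,z)\le\lambda\cdot x+t\cdot z\qquad\text{for all }a\in A\text{ and all }(x,z).
\]
So $(\lambda,t)$ is feasible, and its objective is $\Lambda(e)=V(A)$.

\medskip\noindent(ii). At a solution $(\lambda,t)$, the left side of \eqref{eq:gap} is zero if and only if $P$ is optimal and $\alpha$ attains $I_F(P)$. Some $\alpha$ attains $I_F(P)$ by Lemma \ref{lem:cost}. The claim follows. \qed

\begin{proof}[Proof of Corollary \ref{cor:f}]
Here $K$ is the epigraph of $f^\star$, so $t=\max_af^\star(a-\lambda)$ at a solution. A vector $(x,-z)$ is normal to this epigraph at $(y,t)$ in exactly two cases. Either $z>0$, $t=f^\star(y)$, and $x/z\in\partial f^\star(y)$; or $z=0$ and $x$ is normal to $\dom f^\star$ at $y$.
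\end{proof}

We record a consequence of Theorem \ref{thm:main} for later use. Let $C=I_F$, and define $C^t$ from the dual set of $F^\circ$. For every nonempty set $X$,
\begin{equation}\label{eq:sandwich}
\langle X,\cdot\rangle\le C\quad\Longrightarrow\quad\langle X,\cdot\rangle\le C^t\le C\ \text{ for some }t .
\end{equation}
Indeed, $V(X)\le0$, so there is $(\lambda,t)$ with $X-\lambda\subseteq K_t$ and $\lambda\cdot\one\le-t\cdot\one$.

\section{Proof of Theorem \ref{thm:scope}}

That (i) implies (ii) is part of Theorem \ref{thm:main}. We prove that (ii) implies (iii), that (i) implies (iv), that (iv) implies (iii), and finally that (iii) implies (i).

\subsection{(ii) implies (iii)}\label{app:radon}

We argue for general $k$. Let $A_1,\ldots,A_{k+2}$ have value $v$, with dual solutions $(\lambda_i,t_i)$. By Radon's theorem, there are probability vectors $w$ and $w'$ with disjoint supports such that $\sum_iw_it_i=\sum_iw_i't_i=:t$. Let $B=\sum_iw_iA_i$ and $\lambda=\sum_iw_i\lambda_i$, and define $B'$ and $\lambda'$ in the same way from $w'$.

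Convexity of $K$ implies that $B-\lambda$ and $B'-\lambda'$ lie in $K_t$. Moreover, $\lambda\cdot\one=\lambda'\cdot\one=v-t\cdot\one$. Hence $b=\lambda-\lambda'$ is a fair bet, and $(\lambda,t)$ is feasible for $B\cup(B'+b)$. This menu has value at most $v$. When $k=1$, one of the two supports is a singleton, and we obtain the three-menu condition.

\subsection{(i) implies (iv), and (iv) implies (iii)}

Assume (i), and let $K$ be the dual set of a reduced generator $F$ for $C$. Take menus $A_i$ with dual solutions $(\lambda_i,t_i)$. List as $(y_j,\tau_j)$ the point $(0,0)$ and the points $(a-\lambda_i,t_i)$ with $a\in A_i$. All of them belong to $K$, and so
\[
K'=\conv\{(y_j,\tau_j)\}-\RR^\Theta_+\times\{0\}\ \subseteq\ K .
\]
Choose $R\ge0$ such that $\|y_j-y_l\|_\infty\le R|\tau_j-\tau_l|$ whenever $\tau_j\neq\tau_l$. Define
\[
f(x)=\max_j\big\{(y_j+R\tau_j\one)\cdot x-(1+Rn)\tau_j\big\},\qquad x\ge0 .
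\]
Then $f\ge0$, because $(0,0)$ is on the list, and $f(\one)=\max_j\{y_j\cdot\one-\tau_j\}\le F(e)=0$. So $f$ defines an $f$-information cost.

Let $K''=K'+\RR_+(-R\one,1)$. The closed perspective of $f$ satisfies \eqref{eq:support} for the image of $K''$ under the map $(y,t)\mapsto(y+Rt\one,(1+Rn)t)$. This map leaves $\sum_sy_s\cdot P(s)-t$ unchanged. By Lemma \ref{lem:cost},
\[
I_f(P)=\sup_t\{\langle K''_t,P\rangle-t\}.
\]
For $x\ge0$, the function $t\mapsto h_{K'_t}(x)$ is the concave envelope of the points $(\tau_j,y_j\cdot x)$. Its slopes are at least $-R\,x\cdot\one$. Therefore $K''_t$ and $K'_t$ have the same support function on $\RR^\Theta_+$ for $t\le\max_j\tau_j$, and $\langle K''_t,P\rangle-t$ decreases for larger $t$. We conclude that
\[
I_f(P)=\sup_t\{\langle K'_t,P\rangle-t\}\le C(P).
\]
Let $V_f$ be the value function of $I_f$. The last inequality gives $V_f\ge V$. Since $A_i-\lambda_i\subseteq K'_{t_i}$, we also have $I_f\ge\langle A_i,\cdot\rangle-V(A_i)$, that is, $V_f(A_i)\le V(A_i)$. This proves (iv).

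Now assume (iv), and apply it to three menus of equal value. The cost $I_f$ satisfies the three-menu condition, since (i) implies (ii) and (ii) implies (iii). Because $V\le V_f$, with equality on the three menus, the same labels, weight, and bet work for $C$.

\subsection{(iii) implies (i)}

\paragraph{Step 1: feasible signals.} Let $G$ be the set of $x\in[0,1]^\Theta$ such that the binary experiment $(x,\one-x)$ has finite cost. The set $G$ is convex, contains $0$, and is symmetric about $\frac12\one$. Hence $\frac12\one$ is interior to $G$ in its linear span $L$. Let $\cO$ be the relative interior of the cone generated by $G$. This is a convex cone in $\RR_+^\Theta$ that is open in $L$ and contains $\one$. Let $Z$ be the space of fair bets in $L$, regarded as linear functions on $\cO$. Let $\cE$ be the set of experiments with $P(s)\in\cO$ for all $s$.

\begin{lemma}\label{lem:translate}
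Let $u\colon\cO\to\RR$ be positively homogeneous, with $\sum_su(P(s))\ge0$ for all $P\in\cE$. Then $u\ge b$ on $\cO$ for some $b\in Z$.
\end{lemma}

\begin{proof}
Let $\check u(x)$ be the infimum of $\sum_ju(x_j)$ over finite decompositions $x=\sum_jx_j$ in $\cO$. Then $\check u$ is sublinear, $\check u\le u$, and $\check u(\one)\ge0$. It is finite, because $0\le\varepsilon\check u(x)+u(\one-\varepsilon x)$ for small $\varepsilon>0$. A subgradient $y\in L$ of $\check u$ at $\one$ satisfies $y\le u$ on $\cO$ and $\bar y\ge0$. Take $b=y-\bar y\one$.
\end{proof}

Let $\cH$ be the convex set of sublinear functions $h\colon\cO\to\RR$ such that
\[
\sum_sh(P(s))\le C(P)\qquad\text{for all }P\in\cE .
\]
For $h\in\cH$, let $X(h)=\{a\in\RR^\Theta:a\cdot x\le h(x)\text{ for all }x\in\cO\}$. Since $h$ has a subgradient at every point of $\cO$, it is the support function of $X(h)$ there.

If $V(A)\le0$, then $h_A\in\cH$. Conversely,
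\begin{equation}\label{eq:accept}
V(A)\le0\qquad\text{for every }h\in\cH\text{ and every menu }A\subseteq X(h).
\end{equation}
To see this, let $P$ have finite cost. Each $P(s)$ belongs to $G$ by Blackwell monotonicity. So the garbling $P^\varepsilon(s)=(1-\varepsilon)P(s)+\varepsilon\one/|S|$ belongs to $\cE$, and $\langle A,P^\varepsilon\rangle\le C(P^\varepsilon)\le C(P)$. Now let $\varepsilon\to0$.

\paragraph{Step 2: profiles.} Choose a sequence $P^1,P^2,\ldots$ in $\cE$ that is dense for each number of signals, with $P^1$ the one-signal experiment. The \emph{profile} of $h\in\cH$ is the sequence
\[
g(j)=\sum_sh(P^j(s)),\qquad j=1,2,\ldots,
\]
and we say that $h$ \emph{represents} $g$. Let $\cM\subseteq\RR^{\mathbb N}$ be the convex set of profiles, with the product topology and the coordinatewise order.

Adding a fair bet to $h$ does not change its profile. Finite convex functions on $\cO$ are continuous, so Lemma \ref{lem:translate} gives the following fact: the profile of $h$ dominates that of $h'$ if and only if $h\ge h'+b$ for some $b\in Z$. In particular, two representatives of one profile differ by an element of $Z$. Indeed, $b\le h-h'\le b'$ with $b,b'\in Z$ forces $b=b'$, because $b'-b$ is nonnegative near $\one$ and vanishes at $\one$.

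\begin{lemma}\label{lem:compact}
For every $M\ge0$, the set $\cM_M=\{g\in\cM:g(1)\ge-M\}$ is compact. Every profile is dominated by a maximal one.
\end{lemma}

\begin{proof}
Let $h$ represent a profile in $\cM_M$. Using a subgradient at $\one$, we can subtract a fair bet so that $h(x)\ge h(\one)\bar x\ge-M\bar x$ on $\cO$. For each $x\in\cO$, choose $\varepsilon>0$ such that the experiment $(\varepsilon x,\one-\varepsilon x)$ belongs to $\cE$ and has a finite cost $c$. Then $\varepsilon h(x)\le c+M$.

These representatives are thus pointwise bounded. By Rockafellar (1970, Theorem 10.9), every sequence of them has a subsequence that converges pointwise, and the limit belongs to $\cH$. This proves compactness.

Choose $c_j>0$ with $\sum_jc_j\sup_{g\in\cM_M}|g(j)|<+\infty$. Given $g_0\in\cM_M$, any maximizer of $\sum_jc_jg(j)$ over the compact set $\{g\in\cM:g\ge g_0\}$ is maximal.
\end{proof}

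Let $\cM^*$ be the set of maximal profiles.

\begin{lemma}\label{lem:connected}
The set $\cM^*$ is connected.
\end{lemma}

\begin{proof}
Take $p,q\in\cM^*$, a set $\cM_M$ that contains them, and weights $c_j$ as above. For $\sigma\in[0,1]$, let $\Gamma_\sigma$ be the set of maximizers over $\cM_M$ of
\[
\sum_jc_j\big[(1-\sigma)\min\{g(j),p(j)\}+\sigma\min\{g(j),q(j)\}+\sigma(1-\sigma)g(j)\big].
\]
The objective is jointly continuous, and it is concave in $g$. Hence each $\Gamma_\sigma$ is nonempty and convex, and the correspondence has a compact graph. Maximality of $p$ and $q$ gives $\Gamma_0=\{p\}$ and $\Gamma_1=\{q\}$. For $0<\sigma<1$, the objective is strictly increasing, so $\Gamma_\sigma\subseteq\cM^*$.

The union of the sets $\Gamma_\sigma$ is connected. Otherwise it would split into two nonempty closed sets, each $\Gamma_\sigma$ would lie in one of them, and $[0,1]$ would split into two nonempty closed sets as well.
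\end{proof}

\paragraph{Step 3: betweenness.} For distinct $g_1,g_2,g_3\in\cM^*$, say that $g_2$ is \emph{between} $g_1$ and $g_3$, written $[g_1\,g_2\,g_3]$, if
\[
g_2\ge wg_1+(1-w)g_3\qquad\text{for some }w\in[0,1].
\]
Maximality forces $0<w<1$. The three-menu condition is used only in the next lemma.

\begin{lemma}\label{lem:triple}
Among any three distinct maximal profiles, exactly one is between the other two.
\end{lemma}

\begin{proof}
Let $h_i$ represent $g_i$. Choose increasing sequences of menus $A_i^m\subseteq X(h_i)$ with $h_{A_i^m}\uparrow h_i$ on $\cO$. These menus have nonpositive values by \eqref{eq:accept}. Raise their payoffs by constants until each has value zero, apply the three-menu condition, and lower the payoffs again. Along a subsequence, and after relabeling, we obtain weights $w_m\to w$ and fair bets $b_m$ such that
\[
V\Big(A_2^m\cup\big(w_mA_1^m+(1-w_m)A_3^m+b_m\big)\Big)\le0 .
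\]
The support functions of these unions belong to $\cH$. Their profiles dominate that of $h_{A_2^1}$, so they lie in a single set $\cM_M$. Any cluster point $g$ satisfies $g\ge g_2$ and $g\ge wg_1+(1-w)g_3$. Since $g_2$ is maximal, $g=g_2$.

For uniqueness, suppose also that $g_1\ge w'g_2+(1-w')g_3$. Then $g_2\ge ww'g_2+(1-ww')g_3$, so $g_2\ge g_3$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:four}
If $[g_1\,g_2\,g_3]$ and $[g_1\,g_3\,g_4]$, then $[g_1\,g_2\,g_4]$ and $[g_2\,g_3\,g_4]$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:triple} implies $g_2\ne g_4$. Substituting the second inequality into the first gives $[g_1\,g_2\,g_4]$. For the other claim, consider the subsets of $\cM^*$
\[
I=\{g_1,g_2\}\cup\{g:[g_1\,g\,g_2]\},\quad I_1=\{g_1\}\cup\{g:[g\,g_1\,g_2]\},\quad I_2=\{g_2\}\cup\{g:[g_1\,g_2\,g]\}.
\]
Each is the set of $g\in\cM^*$ that satisfy a weak inequality for some $w\in[0,1]$, so each is closed in $\cM^*$. By Lemma \ref{lem:triple}, they cover $\cM^*$, and they overlap only in $I\cap I_1=\{g_1\}$ and $I\cap I_2=\{g_2\}$. The map that fixes $I$, sends $I_1$ to $g_1$, and sends $I_2$ to $g_2$ is therefore continuous. By Lemma \ref{lem:connected}, its image $I$ is connected.

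The profiles $g_3$ and $g_4$ belong to $I_2\setminus\{g_2\}$, and so not to $I$. Classify the elements $g$ of $I$ according to which of $g,g_3,g_4$ is between the other two. This partitions $I$ into three relatively closed sets, so only one of them is nonempty. Since $[g\,g_3\,g_4]$ holds for $g=g_1$, it holds for $g=g_2$.
\end{proof}

\paragraph{Step 4: a concave scale.} An \emph{arrangement} of a set $J\subseteq\cM^*$ assigns to its elements distinct numbers $t_g$ and representatives $h_g$ such that
\begin{equation}\label{eq:arr}
t_g=wt_{g'}+(1-w)t_{g''},\quad 0<w<1\qquad\Longrightarrow\qquad h_g\ge wh_{g'}+(1-w)h_{g''}\ \text{ on }\cO .
\end{equation}
For finite $J$, this says that the piecewise linear interpolation of $t_g\mapsto h_g(x)$ is concave for each $x\in\cO$.

\begin{lemma}\label{lem:finite}
Every finite set $J\subseteq\cM^*$ has an arrangement.
\end{lemma}

\begin{proof}
Let $g_1$ be the lexicographically smallest element of $J$. It is not between two others, since any mixture of two others is lexicographically larger. Order the remaining elements by letting $g$ precede $g'$ if $[g_1\,g\,g']$. This relation is total and asymmetric by Lemma \ref{lem:triple}, and transitive by Lemma \ref{lem:four}. List the elements in this order as $g_2,\ldots,g_m$. Lemma \ref{lem:four} then gives weights $w_i\in(0,1)$ with
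\[
g_i\ge w_ig_{i-1}+(1-w_i)g_{i+1},\qquad 1<i<m .
\]
Set $t_1=0$ and $t_2=1$, and define $t_{i+1}>t_i$ by $t_i=w_it_{i-1}+(1-w_i)t_{i+1}$. Choose any representatives $h_1$ and $h_2$. Given $h_{i-1}$ and $h_i$, Lemma \ref{lem:translate} lets us add a fair bet to a representative $h_{i+1}$ of $g_{i+1}$ so that
\[
h_i\ge w_ih_{i-1}+(1-w_i)h_{i+1}.
\]
The interpolation is concave at every node, and hence concave.
\end{proof}

Let $p$ be a maximal profile that dominates the zero profile. By Lemma \ref{lem:translate}, it has a representative $h_p\ge0$.

\begin{lemma}\label{lem:global}
The set $\cM^*$ has an arrangement that assigns $0$ and $h_p$ to $p$.
\end{lemma}

\begin{proof}
The claim is trivial if $\cM^*=\{p\}$. Otherwise fix $q\ne p$ in $\cM^*$. Fix also a representative $\hat h_g$ of every maximal profile, with $\hat h_p=h_p$.

Take an arrangement of a finite set $J$ that contains $p$ and $q$. Condition \eqref{eq:arr} is preserved by an invertible affine change of $t$, and by adding $(1-t_g)b+t_gb'$ to each $h_g$, where $b,b'\in Z$. So we can assume that
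\[
t_p=0,\qquad t_q=1,\qquad h_g=\hat h_g+b_g\ \text{ with }b_g\in Z,\qquad b_p=b_q=0 .
\]

We claim that, for each $g$, the pair $(t_g,b_g)$ is bounded independently of $J$. By concavity,
\begin{equation}\label{eq:bound}
\hat h_g+b_g\le(1-t_g)\hat h_p+t_g\hat h_q\qquad\text{if }t_g\notin[0,1],
\end{equation}
and the reverse inequality holds if $t_g\in[0,1]$. In the first case, $g\le p+t_g(q-p)$. Since $p$ and $q$ are distinct and maximal, $q-p$ has both a positive and a negative coordinate. These two coordinates bound $t_g$ from below and from above.

Once $t_g$ is bounded, \eqref{eq:bound} or its reverse gives a one-sided bound on $b_g\cdot x$ for each $x\in\cO$. The direction of the bound does not depend on $x$. Apply it at $x=\one\pm\varepsilon v$, where $v$ runs through a basis of $L$. Since $b_g\cdot\one=0$, this bounds $b_g$, and the claim is proved.

Direct the finite sets $J$ by inclusion. By Tychonoff's theorem, there is a subnet along which $(t_g,b_g)$ converges for every $g$.

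The limiting numbers $t_g$ are distinct. Suppose instead that $g\ne g'$ have the same limit, and choose $r\in\{p,q\}$ with a different limit. Along a further subnet, one of the two, say $g$, lies between $g'$ and $r$ on the scale. Then $g\ge wg'+(1-w)r$ with $w\to1$. Hence $g\ge g'$, which contradicts the maximality of $g'$.

Finally, if $t_{g'}<t_g<t_{g''}$ in the limit, the same ordering holds eventually along the subnet, and the corresponding weights converge. So \eqref{eq:arr} passes to the limit.
\end{proof}

\paragraph{Step 5: the generator.} Using the arrangement in Lemma \ref{lem:global}, define
\[
Y=\conv\bigcup_{g\in\cM^*}X(h_g)\times\{t_g\}.
\]
We show that $C(P)=\sup_t\langle Y_t,P\rangle$ for every experiment $P$.

First, let $A$ be a menu contained in a section $Y_t$. The points $(a,t)$ with $a\in A$ are convex combinations that involve only a finite set $J$ of profiles. Let $h$ be the piecewise linear interpolation at $t$ of the functions $(h_g)_{g\in J}$. It is a mixture of at most two of them, so $h\in\cH$. Concavity of the interpolation gives $A\subseteq X(h)$, and \eqref{eq:accept} gives $V(A)\le0$. Therefore $\langle Y_t,\cdot\rangle\le C$.

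Second, let $V(A)=0$. The profile of $h_A$ is dominated by some $g\in\cM^*$. By Lemma \ref{lem:translate}, $A+b\subseteq X(h_g)\subseteq Y_{t_g}$ for some fair bet $b$. Hence $\langle A,\cdot\rangle\le\langle Y_{t_g},\cdot\rangle$, and \eqref{eq:recover} gives the reverse inequality.

Now let $K=\{(a+t\one/n,\,t):(a,t)\in Y\}$, and define $F$ by \eqref{eq:support}. The function $F$ is sublinear and lower semicontinuous. It is nonnegative because $h_p\ge0$ implies $(0,0)\in Y$. It is infinite unless $x\ge0$, because each $X(h_g)$ is closed under lowering payoffs. Moreover,
\[
F(e)=\sup_{(a,t)\in Y}a\cdot\one=0,
\]
since $a\cdot\one=V(\{a\})\le0$ on $Y$. So $F$ is a generator of order one. By Lemma \ref{lem:cost},
\[
I_F(P)=\sup_t\{\langle K_t,P\rangle-t\}=\sup_t\langle Y_t,P\rangle=C(P).
\]
This completes the proof of Theorem \ref{thm:scope}. \qed

\section{Proofs of Propositions \ref{prop:kl} and \ref{prop:higher}}

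For experiments $P$ and $Q$, let $\mu P\oplus(1-\mu)Q$ be the experiment whose signal vectors are all the $\mu P(s)$ and all the $(1-\mu)Q(s')$. Every functional $\langle X,\cdot\rangle$ is affine under this operation.

\subsection{Proof of Proposition \ref{prop:kl}}

Write $C_1$ and $C_2$ for the two divergences. Each is posterior separable, so $C=\max\{C_1,C_2\}$ has order one by Example \ref{ex:max}.

Suppose that $C$ is $f$-information. By \eqref{eq:sandwich}, there are numbers $t_1,t_2$ with $C_i\le C^{t_i}\le C$. Take full-support experiments $Q$ and $R$ with $C_1(R)>C_2(R)$. The costs $C$ and $C_1$ agree at $R$ and, for small $\mu>0$, at $\mu Q\oplus(1-\mu)R$. So $C^{t_1}$ and $C_1$ agree at both points and, being affine, at $Q$. Thus $C^{t_1}=C_1$ on full-support experiments. Likewise, $C^{t_2}=C_2$ there.

The sections of an epigraph increase with $t$. If $t_1\le t_2$, it follows that $C_1+t_1\le C_2+t_2$ on full-support experiments. But for $P_1=(\frac12,\frac12)$ and $P_2=(\varepsilon,1-\varepsilon)$, we have $C_2(P)\le\log2$, while $C_1(P)\to+\infty$ as $\varepsilon\to0$. The case $t_2\le t_1$ is symmetric. \qed

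\subsection{Proof of Proposition \ref{prop:higher}}

Part (i) follows from Theorem \ref{thm:main} and Appendix \ref{app:radon}. For the other parts, we associate a cost with each polytope $D\subseteq\RR^N$.

Fix a state $\theta_0$, and let $r(x)=x(\theta_0)/(x\cdot\one)$ for $x\neq0$. Choose nonzero $C^2$ functions $u_1,\ldots,u_N\ge0$ on $[0,1]$, with disjoint compact supports in $(\frac12,1)$. Scale them down so that
\[
u_d(r)=(r-1/n)^2+\sum_jd(j)u_j(r)
\]
is convex for every $d\in D$. Each $u_d$ then has its minimum, zero, at $1/n$. Define
\[
C_d(P)=\sum_{s:\,P(s)\ne0}\overline{P(s)}\,u_d\big(r(P(s))\big)\qquad\text{and}\qquad C_D=\max_{d\in D}C_d .
\]
Each $C_d$ is posterior separable, and it is affine in $d$. By Example \ref{ex:max}, $C_D$ has order one less than the number of vertices of $D$. We use three facts.

\begin{enumerate}[label=(\alph*)]
\item $C_d\le C_{d'}$ if and only if $d\le d'$. For the ``only if'' direction, use a binary experiment in which one signal has $r=0$ and the other has $u_j(r)>0$.

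\item If $\langle X,\cdot\rangle\le C_D$, then $\langle X,\cdot\rangle\le C_d$ for some $d\in D$. This is the minimax theorem: $D$ is compact and convex, and $C_d(P)-\langle X,P\rangle$ is finite, affine in $d$, and affine in $P$ under $\oplus$.

\item If $C_D$ has order $k$, we can assign a point of $\RR^k$ to each vertex of $D$ so that any two mixtures of vertices with the same average point have a common upper bound in $D$. Indeed, use \eqref{eq:sandwich} to assign to the vertex $d$ a point $t$ with $C_d\le C^t\le C_D$. Since $t\mapsto C^t$ is concave, both mixtures have costs below $C^{\bar t}$, where $\bar t$ is the common average. Now apply (b) and (a).
\end{enumerate}

\noindent(ii). Let $D$ be the convex hull of the $k+2$ unit vectors in $\RR^{k+2}$. Then $C_D$ has order $k+1$. If it had order $k$, fact (c) and Radon's theorem would give two distinct points of $D$ with a common upper bound in $D$. This is impossible, because all points of $D$ have the same coordinate sum.

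\medskip\noindent(iii). Take $N=5$, with indices modulo $5$. Let $D$ be the convex hull of $0,d_1,\ldots,d_5$, where
\[
d_i(i)=11,\qquad d_i(i\pm1)=3,\qquad d_i(i\pm2)=-9 .
\]
With $e_i$ the $i$th unit vector, direct computation gives
\begin{equation}\label{eq:pent}
2d_i-3d_{i-1}-3d_{i+1}=4e_i .
\end{equation}
Hence the vectors $d_i$ are linearly independent, and the circulant matrix with rows $(-3,2,-3)$ is invertible.

\emph{The maximal points of $D$ form the union $T$ of the five triangles $\conv\{0,d_i,d_{i+1}\}$.} A point of $D$ outside $T$ puts positive weight on both $d_{i-1}$ and $d_{i+1}$ for some $i$. By \eqref{eq:pent}, it can be raised by moving weight $3\delta$ from each of them, $2\delta$ to $d_i$ and $4\delta$ to $0$. Conversely, the strictly positive vector $(3,3,4,2,4)$ has inner products $0,0,-4,-8,-4$ with $d_1,\ldots,d_5$. So every point of $\conv\{0,d_1,d_2\}$ is maximal. The other triangles follow by rotation.

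\emph{The cost $C_D$ satisfies the four-menu condition.} For $d\in D$, let $\rho(d)\in T$ maximize $-\sum_j\exp(-d'(j))$ over $\{d'\in D:d'\ge d\}$. This constraint set has a polyhedral graph, so it varies continuously with $d$ (Walkup and Wets, 1969). Hence $\rho$ is continuous.

Take four menus $A_i$ of equal value, which we normalize to zero. By (b), there are points $d^i\in D$ with $\langle A_i,\cdot\rangle\le C_{d^i}$. The topological Radon theorem states that every continuous map from a tetrahedron to the plane takes a common value on two disjoint faces (Bajm\'oczy and B\'ar\'any, 1979). The set $T$ is homeomorphic to a pentagon, so the theorem applies to the map $w\mapsto\rho(\sum_iw_id^i)$. We obtain mixtures $B$ and $B'$ of disjoint subfamilies, and a point $d\in T$, such that
\[
\langle B,\cdot\rangle\le C_d\qquad\text{and}\qquad\langle B',\cdot\rangle\le C_d .
\]
Apply Theorem \ref{thm:main} to the cost $C_d$, which has order zero. It shows that $B$ and $B'$ can each be translated by a fair bet into the dual set of $C_d$. So $B\cup(B'+b)$ has nonpositive value under $C_d$ for some fair bet $b$. The same holds under the larger cost $C_D$.

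\emph{The cost $C_D$ does not have order two.} Suppose that it does. Apply (c), and translate the assigned points so that the vertex $0$ receives the origin. Let $t_i\in\RR^2$ be the point of $d_i$. Whenever $\sum_jc_jt_j=0$ and the coefficients are small, the points
\[
d^+=\sum_j\max\{c_j,0\}\,d_j\qquad\text{and}\qquad d^-=\sum_j\max\{-c_j,0\}\,d_j
\]
have a common upper bound in $D$.

Fix $i$, and take a nontrivial relation of this kind among $t_{i-1},t_i,t_{i+1}$. If $c_{i-1}c_{i+1}\le0$, then $d^+$ and $d^-$ both lie in $T$. Being maximal, they coincide, which contradicts linear independence. So we can write the coefficients as $(\beta,-\gamma,\beta')$ with $\beta,\beta'>0$. Now $d^-$ is a multiple of $d_i$ and is maximal. Therefore $d^+\le d^-$, that is,
\[
\beta d_{i-1}-\gamma d_i+\beta'd_{i+1}\le0 .
\]
The coordinates $i-1$, $i+1$, $i-2$, and $i+2$ of this inequality read
\begin{align*}
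11\beta-3\gamma-9\beta'&\le0, & -9\beta-3\gamma+11\beta'&\le0,\\
3\beta+9\gamma-9\beta'&\le0, & -9\beta+9\gamma+3\beta'&\le0 .
\end{align*}
Three times the sum of the first two left sides, plus the sum of the last two, is identically zero. So all four are equalities, which gives $\beta=\beta'$ and $3\gamma=2\beta$.

We conclude that $2t_i-3t_{i-1}-3t_{i+1}=0$ for every $i$. Since the circulant matrix is invertible, every $t_i$ is zero. But then the distinct maximal points $0$ and $d_1$ have a common upper bound in $D$, a contradiction. \qed

\end{document}
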